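\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introirrev}{Theorem \ref{irrev}}
\newtheorem*{introgen}{Theorem \ref{nogen}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{qstn}[thm]{Question}
\newtheorem*{introdfn}{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ecap}{E_{\mathrm{cap}}}
\newcommand{\Ecost}{E_{\mathrm{cost}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Irreversibility of Bipartite Unitary Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
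A unitary gate shared by two parties can be used to produce entanglement, and it can be simulated by consuming entanglement. We show that these two processes are not inverse to each other, even asymptotically and with arbitrarily many rounds of free classical communication. For small $\theta>0$, the entanglement cost of the two-qubit gate $\exp(i\theta Z\otimes Z)$ exceeds its entangling capacity by a factor bounded away from $1$. We go on to prove that no finite set of gates reversibly generates all bipartite gates: modulo reversible conversions, the diagonal gates already span an infinite-dimensional space. The proofs follow a correlation function of the modular flow through a protocol and bound its variation by derivatives of the entanglement that the protocol wastes.

\smallskip

\noindent\textbf{Keywords.} Bipartite unitary, entanglement cost, entangling capacity, LOCC, reversibility, modular operator.
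\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the asymptotic interconversion of unitary gates shared by two parties, Alice and Bob, for whom local operations and classical communication (LOCC) are free. For bipartite pure states the corresponding theory has one parameter: many copies of any such state can be exchanged for ebits and back without loss \cite{BBPS}. Mixed states do not behave this way \cite{VC}. A unitary gate is as noiseless as a pure state, so one may hope that it is also worth a definite number of ebits. We show that this is false, and that no finite list of standard gates can take the place of the ebit.

\begin{introdfn}
A \emph{gate} is a unitary $U$ on the tensor product of a finite-dimensional space belonging to Alice and one belonging to Bob. Its \emph{entangling capacity} is
\[\Ecap(U)=\sup_\Psi\big(E(U\Psi)-E(\Psi)\big),\]
where $E$ is the entropy of entanglement and $\Psi$ ranges over pure states with arbitrary local ancillas. Its \emph{entanglement cost} $\Ecost(U)$ is the least rate of entanglement, supplied in ebits, with which LOCC protocols can implement $U^{\otimes n}$ with diamond-norm error tending to $0$. Logarithms are natural, so an ebit counts as $\log 2$.
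\end{introdfn}

The capacity is the optimal rate at which $U$ produces entanglement \cite{BHLS,LHL}, and $\Ecap(U)\le\Ecost(U)$. Equality holds for the controlled-NOT gate and for the swap. The basic case in which the known bounds do not meet is the Ising gate
\[U_\theta=\exp(i\theta Z\otimes Z),\qquad Z=\operatorname{diag}(1,-1).\]
As $\theta\to0$ its capacity is asymptotic to $\alpha\theta$, where $\alpha\approx1.9123\log 2$ \cite{DVCLP,CLVV}. Cirac, D\"ur, Kraus and Lewenstein showed in 2001 that its cost is also $O(\theta)$ \cite{CDKL}. Their constant, later improved by Berry \cite{Berry}, is about three times $\alpha$. Our first result is that this gap cannot be closed.

\begin{introirrev}
There is $\gamma'>0$ such that for all sufficiently small $\theta>0$,
\[\Ecap(U_\theta)\le\alpha\theta\quad\text{and}\quad\Ecost(U_\theta)\ge(\alpha+\gamma')\theta.\]
\end{introirrev}

\noindent To our knowledge, it was not known whether $\Ecap$ and $\Ecost$ differ for any unitary gate. The closest earlier result is due to Wakakuwa, Soeda and Murao \cite{WSM1}, who determined the asymptotic cost for protocols restricted to two rounds of communication. That restriction matters, because additional rounds lower the cost \cite{WSM2}. There are also lower bounds for the exact implementation of a single gate \cite{STM,SG}, but these do not apply to approximate simulation of many copies. A different asymmetry, $\Ecap(U)\neq\Ecap(U^*)$, was found in \cite{LSW,HS}. It does not bound the cost, since entanglement can be destroyed for free.

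Once ebits are known to be insufficient, it is natural to look for a larger set of units. Bennett, Popescu, Rohrlich, Smolin and Thapliyal \cite{BPRST} introduced reversible generating sets for this purpose in the setting of multipartite states. For interactions there is an encouraging precedent: all product Hamiltonians simulate one another reversibly \cite{CLV}.

\begin{introdfn}
A set $\mathcal G$ of gates is a \emph{reversible generating set} if every gate can be converted asymptotically into a nonnegative combination of members of $\mathcal G$, and back, at matching rates. We write $\cV$ for the real vector space spanned by all gates, modulo the relations given by such reversible conversions (see Definition \ref{conv}).
\end{introdfn}

\begin{introgen}
The diagonal gates span an infinite-dimensional subspace of $\cV$. In particular, there is no finite reversible generating set.
\end{introgen}

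\noindent The conversions may use their gates adaptively and may spend a sublinear number of ebits. The statement about $\cV$ also allows gates to be borrowed as catalysts.

The main difficulty is that the number of rounds is unbounded. An estimate that bounds the effect of each round by the square root of the entanglement it wastes becomes useless when summed over many weak rounds. We obtain an estimate that is homogeneous of degree one. It concerns a correlation function $\Gamma$ of the modular flow of the shared state. We deform the state by leaking a little information about Alice's inputs to Bob, with strength $s$, and about Bob's inputs to Alice, with strength $t$. If a round wastes entanglement $\ell(s,t)$, then $\ell$ is monotone in each variable, and the round changes $\Gamma$ by at most a constant times $|\partial_s\ell\,\partial_t\ell|^{1/2}$. Integrating over a small square shows that a nearly lossless protocol nearly conserves $\Gamma$. The gate $U_\theta$ does not conserve it.

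The operator-theoretic ingredients are known. Comparing modular operators through their resolvents is Petz's method for the data processing inequality and its equality case \cite{Petz}; see \cite{CV} for a quantitative version. We use the comparison in the form given by Lin, Kim and Hsieh \cite{LKH}. Charging each message an entropic price, as we do, is familiar from quantum information complexity \cite{Touchette}.

Here is an outline of what follows. \textbf{\S\ref{prelim} Preliminaries:} Protocols and conversions are defined, and the standard facts we use are listed. \textbf{\S\ref{modular} Modular Correlations:} We introduce $\Gamma$ and bound its change in one step of a protocol. \textbf{\S\ref{irrevsec} Irreversibility:} Summing over the steps shows that every simulation of $U_\theta$ wastes entanglement at a positive rate, and Theorem \ref{irrev} follows. \textbf{\S\ref{gensec} Generating Sets:} We construct invariants of reversible conversion and estimate them on gates that offer a choice between $U_\theta$ and $U_{\pi/4}$. This proves Theorem \ref{nogen}. \textbf{\S\ref{oq} Open Questions:} We list three problems that our method leaves unresolved.

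\section{Preliminaries}\label{prelim}

All Hilbert spaces are finite-dimensional, and inner products are linear in the second variable. We write $S$ for von Neumann entropy, $S(C|B)=S(CB)-S(B)$, and $h$ for binary entropy. Every register lies on Alice's side or on Bob's side. A unit vector $\Psi$ has marginals $\rho_A,\rho_B$ on the two sides, and $E(\Psi)=S(\rho_A)=S(\rho_B)$. Logarithms and powers of density matrices are taken on their supports. The eigenvectors of $Z$ are written $|x\rangle$, $x=\pm1$. Auxiliary qubits have an orthonormal basis $f_0,f_1$.

\subsection{Protocols}

\begin{dfn}
A \emph{protocol} is a finite rooted tree in which each internal node carries one of the following steps.
\begin{enumerate}
\item A \emph{measurement}: one party applies local operators $M_k$ with $\sum_kM_k^*M_k=1$, and the outcome $k$ selects the next node. The $M_k$ may change the dimension, so local isometries are included.
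\item The parties receive an ebit.
\item The parties \emph{call} a gate, that is, apply it to two of their registers.
\end{enumerate}
An \emph{extended protocol} may also contain a fourth kind of step.
\begin{enumerate}
\setcounter{enumi}{3}
\item A \emph{message}: one party hands a register $C$ to the other.
\end{enumerate}
At each leaf certain registers are designated as the output. The \emph{channel} of the protocol is obtained by tracing out the other registers and averaging over the leaves.
\end{dfn}

By dilating local operations, every LOCC procedure with finitely many rounds takes this form. Nothing is discarded along the way, so a pure input gives a pure state at each node reached with positive probability. The input may contain \emph{spectators}, which are registers that belong to one of the sides but are never acted upon.

\begin{dfn}
Fix an extended protocol and a pure input. The \emph{gain} $G$ is the expected entanglement at the leaf minus the entanglement of the input. Let $I$ be $\log2$ times the expected number of ebits received. Let $Q$ be the expected sum of the entropies $S(C)$ of the messages, each computed in the state at its node. The \emph{deficit} is
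\[D=I+Q-G.\]
\end{dfn}

We will use the following standard facts.
\begin{enumerate}
\item[(F1)] A measurement does not increase expected entanglement, by concavity of $S$. A message $C$ to a party holding $B$ changes the entanglement by $S(C|B)$, and $|S(C|B)|\le S(C)$.

\item[(F2)] If $A_1$ and $B_1$ are registers on opposite sides, then the expected entanglement of an ensemble of pure states is at least $-S(A_1|B_1)$, computed in the average state. For a single pure state this follows from strong subadditivity, and $-S(A_1|B_1)$ is convex.

\item[(F3)] If $\delta=\|\rho-\sigma\|_1<1$, then $|S(C|B)_\rho-S(C|B)_\sigma|\le4\delta\log\dim C+2h(\delta)$ \cite{AF}.

\item[(F4)] By teleportation, a call to a gate whose register on Alice's side fits in $q$ qubits can be replaced by $2q$ ebits and measurements. The gate $U_{\pi/4}$ is a controlled-NOT up to local unitaries, and for it one ebit suffices \cite{EJPP}. On every branch these replacements produce exactly the correct state, tensored with local ancilla vectors.
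\end{enumerate}

For $0<\varphi<\pi/4$ put $\omega(\varphi)=\log\cot^2\varphi$. Then
\begin{equation}\label{rate}
\frac{d}{d\varphi}h(\sin^2\varphi)=\omega(\varphi)\sin2\varphi.
\end{equation}
This function is positive on $(0,\pi/4)$ and tends to $0$ at both ends. Let $\alpha$ be its maximum, and fix a point $\varphi_*$ where the maximum is attained.

\begin{thm}[\cite{CLVV}]\label{capacity}
For every pure state $\Psi$, with arbitrary local ancillas, and every $\theta>0$, we have $E(U_\theta\Psi)-E(\Psi)\le\alpha\theta$.
\end{thm}

\subsection{Conversions}

\begin{dfn}\label{conv}
A \emph{portfolio} is a finite formal sum $W=\sum_Vw_VV$ of gates with real coefficients $w_V\ge0$. Put $W^{[n]}=\bigotimes_VV^{\otimes\lfloor w_Vn\rfloor}$. We write $W\succeq W'$ if there are protocols $\cP_n$ such that
\begin{enumerate}
\item on every branch, $\cP_n$ calls each gate $V$ at most $w_Vn$ times and receives $o(n)$ ebits, uniformly over the branches;
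\item the diamond distance from the channel of $\cP_n$ to that of $W'^{[n]}$ tends to $0$.
\end{enumerate}
We write $W\sim W'$ if $W\succeq W'$ and $W'\succeq W$. A set $\mathcal G$ is a \emph{reversible generating set} if for every gate $U$ there is a portfolio $W$ supported on $\mathcal G$ with $U\sim W$.
\end{dfn}

Relations $W\succeq W'$ can be added and can be multiplied by positive scalars, since rounding affects a bounded number of calls and (F4) supplies those. Hence the differences $W-W'$ with $W\sim W'$ form a subspace of the free real vector space on the gates. The space $\cV$ is the quotient by this subspace. Any reversible generating set spans $\cV$.

\section{Modular Correlations}\label{modular}

In this section $\tau>0$ is fixed and $\kappa=\sinh(\pi\tau)/\pi$.

\subsection{Two Operator Inequalities}

The first inequality is from \cite{LKH}. The proof is short, so we include it.

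\begin{lem}[\cite{LKH}]\label{order}
Let $P$ on $AC$ and $R$ on $CB$ be positive definite, and put $P_A=\tr_CP$ and $R_B=\tr_CR$. Then $P\otimes R_B^{-1}\le P_A\otimes R^{-1}$ on $ACB$.
\end{lem}

\begin{proof}
The claim is equivalent to $\|FH\|\le1$, where $F=P^{1/2}P_A^{-1/2}$ and $H=R_B^{-1/2}R^{1/2}$. Write $F$ and $H$ as block matrices in a basis of $C$. The entries $F_{jk}$ act on $A$, the entries $H_{kl}$ act on $B$, and $\sum_{j,k}F_{jk}^*F_{jk}=1$ and $\sum_{k,l}H_{kl}H_{kl}^*=1$. For vectors $\xi=(\xi_l)$ and $\eta=(\eta_j)$ with components in $AB$, Cauchy--Schwarz gives
\[|\langle\eta,FH\xi\rangle|=\Big|\sum_{j,k,l}\langle H_{kl}^*\eta_j,F_{jk}\xi_l\rangle\Big|\le\|\eta\|\,\|\xi\|.\qedhere\]
\end{proof}

\begin{lem}\label{flow}
Let $0<\Delta_1\le\Delta_2$. Then $H=\log\Delta_2-\log\Delta_1\ge0$, and for all vectors $\xi,\eta$,
\[|\langle\xi,(\Delta_2^{i\tau}-\Delta_1^{i\tau})\eta\rangle|\le\kappa\,\langle\xi,H\xi\rangle^{1/2}\langle\eta,H\eta\rangle^{1/2}.\]
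\end{lem}

\begin{proof}
For $x>0$ and $|\operatorname{Re}z|<1$ we have
\[x^z-1=\frac{\sin\pi z}{\pi}\int_0^\infty\lambda^z\Big(\frac1{\lambda+1}-\frac1{\lambda+x}\Big)\,d\lambda.\]
The operators $R(\lambda)=(\lambda+\Delta_1)^{-1}-(\lambda+\Delta_2)^{-1}$ are positive semidefinite, and
\[H=\int_0^\infty R(\lambda)\,d\lambda,\qquad\Delta_2^{i\tau}-\Delta_1^{i\tau}=i\kappa\int_0^\infty\lambda^{i\tau}R(\lambda)\,d\lambda.\]
Apply Cauchy--Schwarz to each form $R(\lambda)$ and then to the integral.
\end{proof}

\subsection{Weak Copies}

From now on Alice's side contains spectator qubits $X_1,\dots,X_N$, and Bob's side contains spectator qubits $Y_1,\dots,Y_N$. Let $a_j$ and $b_j$ denote $Z$ acting on $X_j$ and on $Y_j$ respectively.

\begin{dfn}
For a unit vector with Schmidt decomposition $\Psi=\sum_k\lambda_k^{1/2}\xi_k\otimes\eta_k$, put
\[\widehat\Psi=\sum_k\lambda_k^{1/2+i\tau}\xi_k\otimes\eta_k=\rho_A^{i\tau}\Psi=\rho_B^{i\tau}\Psi,\qquad\Gamma(\Psi)=\sum_{j=1}^N\langle\widehat\Psi,a_jb_j\widehat\Psi\rangle.\]
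\end{dfn}

The map $\Psi\mapsto\widehat\Psi$ commutes with local isometries and with tensor products. So $\Gamma$ is unchanged by a local isometry that does not act on the spectators, and it is unchanged by the addition of an ebit.

\begin{lem}\label{lip}
The map $\Psi\mapsto\widehat\Psi$ is Lipschitz, with a constant that depends only on $\tau$.
\end{lem}

\begin{proof}
Identify $\Psi$ with its coefficient matrix $M$. Then $\widehat\Psi$ is the upper right corner of $f\left(\begin{smallmatrix}0&M\\M^*&0\end{smallmatrix}\right)$, where $f(x)=x|x|^{2i\tau}$ has Lipschitz constant $(1+4\tau^2)^{1/2}$ on $\mathbb R$. For Hermitian matrices $H_1,H_2$, expansion in their two eigenbases gives $\|f(H_1)-f(H_2)\|_2\le\operatorname{Lip}(f)\|H_1-H_2\|_2$ in Hilbert--Schmidt norm.
\end{proof}

\begin{dfn}
For $s\ge0$ put $p(s)=(1-e^{-2s})/2$, and define an isometry from one qubit to two by
\[J_s|x\rangle=|x\rangle\otimes\big(\sqrt{1-p(s)}\,f_0+x\sqrt{p(s)}\,f_1\big).\]
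We call the new qubit a \emph{weak copy}. The vector $\Psi^{s,t}$ is obtained from $\Psi$ by applying $J_s$ to every $X_j$ and $J_t$ to every $Y_j$. The weak copies of the $X_j$ are placed on Bob's side, and those of the $Y_j$ on Alice's side.
\end{dfn}

Weak copies are spectators, and the deformation commutes with every step of a protocol. Thus outcome probabilities and message entropies do not depend on $(s,t)$. Also $E(\Psi^{0,0})=E(\Psi)$.

\begin{lem}\label{deriv}
The function $(s,t)\mapsto E(\Psi^{s,t})$ is continuous on $[0,\infty)^2$ and smooth on $(0,\infty)^2$. Fix $s,t>0$, let $\Phi=\Psi^{s,t}$ have marginals $\rho_A,\rho_B$, and put $\Delta=\rho_A\otimes\rho_B^{-1}$. Then all $a_j\Phi$ and $b_j\Phi$ lie in the support of $\Delta$, and
\begin{gather*}
\partial_sE(\Psi^{s,t})=-\sum_j\langle a_j\Phi,(\log\Delta)a_j\Phi\rangle,\qquad
\partial_tE(\Psi^{s,t})=\sum_j\langle b_j\Phi,(\log\Delta)b_j\Phi\rangle,\\
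\Gamma(\Phi)=\sum_j\langle a_j\Phi,\Delta^{i\tau}b_j\Phi\rangle.
\end{gather*}
\end{lem}

\begin{proof}
Continuity is clear. For $s,t>0$, the vector $\Psi^{s,t}$ differs from $\Psi^{1,1}$ by invertible diagonal operators on the individual weak copies. Its Schmidt rank is therefore constant, and its entanglement is smooth.

Tracing out the weak copy of $X_j$ gives the map $\rho\mapsto(1-p(s))\rho+p(s)a_j\rho a_j$. These maps commute for different $j$ and form semigroups in $s$. It follows that the support of $\rho_A$ is invariant under each $a_j$, and that $\partial_s\rho_A=\sum_j(a_j\rho_Aa_j-\rho_A)$. Hence
\[\partial_sE=-\sum_j\big(\tr(a_j\rho_Aa_j\log\rho_A)-\tr(\rho_B\log\rho_B)\big).\]
This is the first formula, because $a_j\Phi$ has marginals $a_j\rho_Aa_j$ and $\rho_B$. The statements about $b_j$ and $\partial_t$ follow by exchanging the parties. Finally,
\[\langle a_j\Phi,\Delta^{i\tau}b_j\Phi\rangle=\langle a_j\rho_B^{i\tau}\Phi,b_j\rho_A^{i\tau}\Phi\rangle=\langle\widehat\Phi,a_jb_j\widehat\Phi\rangle.\qedhere\]
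\end{proof}

\subsection{A Single Step}

Suppose that a measurement or a message takes $\Psi$ to $\Psi_k$ with probability $p_k$. A message has only one outcome. The \emph{waste} of the step is the function
\[\ell(s,t)=E(\Psi^{s,t})-\sum_kp_kE(\Psi_k^{s,t})+\begin{cases}0&\text{for a measurement,}\\S(C)&\text{for a message }C.\end{cases}\]
By (F1), $\ell\ge0$.

\begin{prop}\label{step}
On $(0,\infty)^2$ we have $\partial_s\ell\ge0\ge\partial_t\ell$ if Alice measures or sends, and $\partial_s\ell\le0\le\partial_t\ell$ if Bob does. In both cases
\[\Big|\Gamma(\Psi^{s,t})-\sum_kp_k\Gamma(\Psi_k^{s,t})\Big|\le\kappa\,|\partial_s\ell\;\partial_t\ell|^{1/2}.\]
\end{prop}

\begin{proof}
By symmetry we may assume that Alice acts. First let the step be a message. Write $\Phi=\Psi^{s,t}$ as a vector on $ACB$, where Alice's side is $AC$ before the step and $A$ after it. The operators of Lemma \ref{deriv} before and after the step are
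\[\Delta_1=\rho_{AC}\otimes\rho_B^{-1},\qquad\Delta_2=\rho_A\otimes\rho_{CB}^{-1}.\]
Lemma \ref{order}, with $P=\rho_{AC}+\delta1$ and $R=\rho_{CB}+\delta1$, gives positive definite regularizations $\Delta_1^{(\delta)}\le\Delta_2^{(\delta)}$. Each $\Delta_m^{(\delta)}$ preserves the support of $\Delta_m$ and converges to $\Delta_m$ there as $\delta\to0$. The vectors $a_j\Phi$ and $b_j\Phi$ lie in both supports. So we may apply Lemma \ref{flow} to the regularizations and let $\delta\to0$. With $H=\log\Delta_2-\log\Delta_1$, we find that
\[x_j=\langle a_j\Phi,Ha_j\Phi\rangle\ge0,\qquad y_j=\langle b_j\Phi,Hb_j\Phi\rangle\ge0,\]
and that $|\langle a_j\Phi,(\Delta_2^{i\tau}-\Delta_1^{i\tau})b_j\Phi\rangle|\le\kappa\sqrt{x_jy_j}$. By Lemma \ref{deriv}, $\partial_s\ell=\sum_jx_j$ and $\partial_t\ell=-\sum_jy_j$. Summing over $j$ and using Cauchy--Schwarz proves the claim for messages.

For a measurement, let Alice apply the local isometry $\sum_kM_k\otimes|k\rangle|k\rangle$ and send one copy of $k$ to Bob. The resulting vector is $\sum_k\sqrt{p_k}\,\Psi_k^{s,t}\otimes|k\rangle|k\rangle$, and its summands are orthogonal on both sides. Its value of $\Gamma$ is $\sum_kp_k\Gamma(\Psi_k^{s,t})$, and its entanglement is $\sum_kp_kE(\Psi_k^{s,t})-\sum_kp_k\log p_k$. The waste of this message therefore differs from that of the measurement by a constant, and the first case applies.
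\end{proof}

\section{Irreversibility}\label{irrevsec}

\subsection{Test States}

We test a simulation of $U_\theta$ on the four-qubit states
\[\psi_\varphi=\frac12\sum_{x,y=\pm1}e^{i\varphi xy}|x\rangle_X|x\rangle_A|y\rangle_B|y\rangle_Y.\]
Here $XA$ is on Alice's side, $BY$ is on Bob's side, and $X,Y$ are spectators. Applying $U_\theta$ to $AB$ takes $\psi_\varphi$ to $\psi_{\varphi+\theta}$.

On either side put $e_0=2^{-1/2}\sum_x|x\rangle|x\rangle$ and $e_1=2^{-1/2}\sum_xx|x\rangle|x\rangle$. The operator $Z$ on the spectator exchanges $e_0$ and $e_1$, and
\[\psi_\varphi=\cos\varphi\;e_0\otimes e_0+i\sin\varphi\;e_1\otimes e_1.\]
Thus for $0<\varphi<\pi/4$,
\begin{equation}\label{gammapsi}
E(\psi_\varphi)=h(\sin^2\varphi),\qquad\Gamma(\psi_\varphi)=\sin2\varphi\;\sin(\tau\omega(\varphi)).
\end{equation}

\begin{lem}\label{test}
Put $T=\frac12(1+e^{-2s-2t}\cos2\varphi)$. As $r\to0$, the following hold uniformly for $\varphi$ in a compact subset of $(0,\pi/4)$.
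\begin{enumerate}
\item $\partial_\varphi E(\psi_\varphi^{s,t})=\partial_\varphi\big(h(T)\big)+O(r^2\log(1/r))$ for $0\le s,t\le r$.
\item $\partial_\varphi\Gamma(\psi_\varphi^{s,t})=\partial_\varphi\Gamma(\psi_\varphi)+o(1)$ for $0<s,t\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p=p(s)$ and $q=p(t)$. Alice's marginal of $\psi_\varphi^{s,t}$ is $(1-p)\rho+p\,a_1\rho a_1$, where $\rho=v_+v_+^*+v_-v_-^*$ and
\begin{align*}
v_+&=\sqrt{1-q}\cos\varphi\;e_0\otimes f_0+i\sqrt q\sin\varphi\;e_1\otimes f_1,\\
v_-&=i\sqrt{1-q}\sin\varphi\;e_1\otimes f_0+\sqrt q\cos\varphi\;e_0\otimes f_1.
\end{align*}
It splits into two $2\times2$ blocks, one on the span of $e_0\otimes f_0,\,e_1\otimes f_1$ and one on the span of $e_1\otimes f_0,\,e_0\otimes f_1$. Their traces are $T$ and $1-T$. Both have determinant
\[\delta=p(1-p)q(1-q)\le r^2,\]
which does not depend on $\varphi$.

\noindent(1): Let $\lambda_+>\lambda_-$ be the roots of $\lambda^2-T\lambda+\delta$. Then $\lambda_-=O(\delta)$ and $\lambda_+=T+O(\delta)$. For fixed $\delta$ we have $\partial_T\lambda_\pm=\pm\lambda_\pm/(\lambda_+-\lambda_-)$. So the derivative of $-\lambda_+\log\lambda_+-\lambda_-\log\lambda_-$ with respect to $T$ is
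\[-1-\frac{\lambda_+\log\lambda_+-\lambda_-\log\lambda_-}{\lambda_+-\lambda_-}=-1-\log T+O(r^2\log(1/r)).\]
The other block is the same with $1-T$ in place of $T$, and the chain rule gives (1).

\noindent(2): Within each block the eigenvalues are separated for small $r$. Hence $\lambda_+$ and the spectral projections $\Pi_\pm$ are smooth in $(\varphi,\sqrt p,\sqrt q)$, as is $\Psi=\psi_\varphi^{s,t}$. Since $\lambda_-=\delta/\lambda_+$,
\[\widehat\Psi=\sum_{\text{blocks}}\lambda_+^{i\tau}\Pi_+\Psi+\delta^{i\tau}\sum_{\text{blocks}}\lambda_+^{-i\tau}\Pi_-\Psi.\]
Both sums are smooth, and the second vanishes identically in $\varphi$ when $p=q=0$. The factor $\delta^{i\tau}$ has modulus one and is independent of $\varphi$. So $\widehat\Psi$ and $\partial_\varphi\widehat\Psi$ converge uniformly to their values at $s=t=0$, which gives (2).
\end{proof}

\subsection{The Deficit of a Simulation}

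\begin{dfn}
Fix $\varphi$ and $\theta$. Consider an extended protocol run on $\psi_\varphi^{\otimes N}$, with output qubits $A_1,\dots,A_N$ on Alice's side and $B_1,\dots,B_N$ on Bob's side. If $\sigma_j$ is the average final state of $X_jA_jB_jY_j$, the \emph{error} of the protocol is
\[\varepsilon=\frac1N\sum_{j=1}^N\big(1-\langle\psi_{\varphi+\theta},\sigma_j\psi_{\varphi+\theta}\rangle\big).\]
For $N=0$ the error is defined to be $0$.
\end{dfn}

This measures accuracy one copy at a time, so it is weaker than accuracy in diamond norm. The extra generality is needed in \S\ref{gensec}. Put $F(s,t)=E(\psi_{\varphi+\theta}^{s,t})-E(\psi_\varphi^{s,t})$, and for $r>0$ define
\begin{align*}
m_0&=\inf_{0<s,t\le r}|\Gamma(\psi_{\varphi+\theta}^{s,t})-\Gamma(\psi_\varphi^{s,t})|,\\
m_1&=\sup_{0\le s,t\le r}|F(s,t)-F(0,0)|,\\
m_2&=\sup_{0\le s,t\le r}|F(s,t)-F(s,0)-F(0,t)+F(0,0)|.
\end{align*}

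\begin{prop}\label{square}
There is a nondecreasing function $\zeta$, depending only on $\tau$ and tending to $0$ at $0$, with the following property. If an extended protocol that calls no gates has error $\varepsilon$ and deficit $D$ on $\psi_\varphi^{\otimes N}$, $N\ge1$, then
\[r\big(m_0-\zeta(\varepsilon)\big)\le2\kappa\Big(\frac DN+m_1+\zeta(\varepsilon)\Big)^{1/2}\Big(\frac DN+m_2+3\zeta(\varepsilon)\Big)^{1/2}.\]
\end{prop}

\begin{proof}
\textbf{The final state:} Let $\Psi$ be the random state at the leaf, and let $\varepsilon_j$ be one minus the overlap of its marginal on $X_jA_jB_jY_j$ with $\psi_{\varphi+\theta}$. The average of $\mathbb E\,\varepsilon_j$ over $j$ is $\varepsilon$. For each $j$, the vector $\Psi$ is within $\sqrt{2\varepsilon_j}$ of a unit vector $\psi_{\varphi+\theta}\otimes\Xi$, with the first factor on $X_jA_jB_jY_j$. Making weak copies preserves this distance. By Lemma \ref{lip}, the $j$th term of $\Gamma(\Psi^{s,t})$ differs from $\Gamma(\psi_{\varphi+\theta}^{s,t})$ by $O(\sqrt{\varepsilon_j})$.

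Next, pass from $\Psi$ to $\Psi^{s,t}$ one index $j$ at a time. Making a weak copy amounts to a local isometry followed by the transfer of one qubit. So the change of entanglement at index $j$ is a sum of two conditional entropies of single qubits. For a vector $\psi_{\varphi+\theta}\otimes\Xi$ this change equals $E(\psi_{\varphi+\theta}^{s,t})-E(\psi_{\varphi+\theta})$. By (F1) and (F3), the actual change differs from this by a uniformly bounded amount that tends to $0$ with $\varepsilon_j$, independently of all dimensions and of $s,t$.

Averaging over $j$ and the leaf, and using Markov's inequality, we obtain a function $\zeta$ as in the statement such that
\begin{gather}
\big|\mathbb E\,\Gamma(\Psi^{s,t})-N\Gamma(\psi_{\varphi+\theta}^{s,t})\big|\le N\zeta(\varepsilon),\label{endgamma}\\
\big|\mathbb E\big[E(\Psi^{s,t})-E(\Psi)\big]-N\big(E(\psi_{\varphi+\theta}^{s,t})-E(\psi_{\varphi+\theta})\big)\big|\le N\zeta(\varepsilon).\label{endent}
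\end{gather}

\noindent\textbf{Summing over steps:} Let $u(s,t)$ be the expected total waste of Alice's steps, and let $v(s,t)$ be that of Bob's steps. Both are nonnegative. By Proposition \ref{step} and continuity, on the closed quadrant $u$ is nondecreasing in $s$ and nonincreasing in $t$, and $v$ has the opposite monotonicity. Ebits do not change $\Gamma$. So Proposition \ref{step}, Cauchy--Schwarz over the nodes, and \eqref{endgamma} give
\begin{equation}\label{pointwise}
N\big(m_0-\zeta(\varepsilon)\big)\le\kappa\,|\partial_su\;\partial_tu|^{1/2}+\kappa\,|\partial_sv\;\partial_tv|^{1/2}\qquad(0<s,t\le r).
\end{equation}
The total waste $w=u+v$ telescopes:
\[w(s,t)=I+Q+NE(\psi_\varphi^{s,t})-\mathbb E\,E(\Psi^{s,t}).\]
Thus $w(0,0)=D$, and by \eqref{endent}, $w(s,t)$ is within $N\zeta(\varepsilon)$ of $D-N(F(s,t)-F(0,0))$. On $[0,r]^2$ it follows that
\begin{align*}
w(s,t)&\le w_1:=D+N(m_1+\zeta(\varepsilon)),\\
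w(s,0)+w(0,t)-w(s,t)&\le w_2:=D+N(m_2+3\zeta(\varepsilon)).
\end{align*}

\noindent\textbf{Integrating:} For fixed $t$ we have $\int_0^r|\partial_su|\,ds\le u(r,t)\le w_1$. For fixed $s$, use $u(s,0)\le w(s,0)$ and $v(s,r)\le v(0,r)\le w(0,r)$ to get
\[\int_0^r|\partial_tu|\,dt=u(s,0)+v(s,r)-w(s,r)\le w(s,0)+w(0,r)-w(s,r)\le w_2.\]
By Cauchy--Schwarz, the integral of $|\partial_su\,\partial_tu|^{1/2}$ over $[0,r]^2$ is at most $r\sqrt{w_1w_2}$. The same bound holds for $v$, with $s$ and $t$ exchanged. Integrating \eqref{pointwise} over the square and dividing by $rN$ completes the proof.
\end{proof}

\begin{thm}\label{gap}
Let $0<\varphi<\varphi+\theta<\pi/4$.
\begin{enumerate}
\item There are $\gamma>0$ and $\varepsilon_\theta>0$ such that for every $N\ge0$, every extended protocol that calls no gates and has error less than $\varepsilon_\theta$ on $\psi_\varphi^{\otimes N}$ satisfies
\[I+Q-G\ge\gamma\theta N.\]
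\item For $\varphi=\varphi_*$, there is $\theta_0>0$ such that a single $\gamma\in(0,1)$ works for all $0<\theta\le\theta_0$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $N=0$ follows from (F1), so let $N\ge1$. Take $\tau=\pi/\omega(\varphi)$. Since $0<\omega(\varphi+\theta)<\omega(\varphi)$, formula \eqref{gammapsi} gives $\Gamma(\psi_{\varphi+\theta})>0=\Gamma(\psi_\varphi)$. Integrate the estimates of Lemma \ref{test} over $[\varphi,\varphi+\theta]$, noting that $h(T)$ is smooth in $(\varphi,s,t)$. We find $c,C,r_0>0$ such that for $r\le r_0$,
\begin{equation}\label{ms}
m_0\ge2c\theta,\qquad m_1\le C\theta r,\qquad m_2\le C\theta r^2\log(1/r).
\end{equation}
Moreover $\omega'(\varphi)=-4/\sin2\varphi$, so with $\tau$ held fixed the derivative of \eqref{gammapsi} gives $\partial_\varphi\Gamma(\psi_\varphi)=4\tau>0$ at the chosen $\varphi$. Hence $c$, $C$ and $r_0$ can be chosen independently of $\theta$ when $\theta$ is small.

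Fix $r\le\min(r_0,1/3)$ so small that $2\kappa(C+4)\sqrt{r\log(1/r)}<c$. Choose $\varepsilon_\theta>0$ with $\zeta(\varepsilon_\theta)\le\theta\min(c,r^2)$. If a protocol as in the statement had $D<r^2\theta N$, then Proposition \ref{square} and \eqref{ms} would give
\[c\theta r\le2\kappa(C+4)\,\theta r\sqrt{r\log(1/r)},\]
contrary to the choice of $r$. So $\gamma=r^2$ works in (1). It depends only on $\tau$, $c$, $C$ and $r_0$, which proves (2).
\end{proof}

\begin{thm}\label{irrev}
There is $\gamma'>0$ such that for all sufficiently small $\theta>0$,
\[\Ecap(U_\theta)\le\alpha\theta\quad\text{and}\quad\Ecost(U_\theta)\ge(\alpha+\gamma')\theta.\]
\end{thm}

\begin{proof}
The first inequality is Theorem \ref{capacity}. For the second, take protocols that implement $U_\theta^{\otimes N}$ from ebits with diamond-norm error $o(1)$, and run them on $\psi_\varphi^{\otimes N}$. Their error tends to $0$, and $Q=0$. By (F2) and (F3), applied to the output qubits together with the spectators,
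\[G\ge N\big(E(\psi_{\varphi+\theta})-E(\psi_\varphi)\big)-o(N).\]
Theorem \ref{gap} now gives
\begin{equation}\label{costbound}
\Ecost(U_\theta)\ge E(\psi_{\varphi+\theta})-E(\psi_\varphi)+\gamma\theta.
\end{equation}
For $\varphi=\varphi_*$ the right side is $(\alpha+\gamma)\theta-O(\theta^2)$ by \eqref{rate}, with $\gamma$ independent of $\theta$. Take $\gamma'=\gamma/2$.
\end{proof}

\begin{rmk}\label{allangles}
For any $0<\theta<\pi/4$, formula \eqref{rate} shows that $E(\psi_{\varphi+\theta})-E(\psi_\varphi)$ attains its maximum over $[0,\pi/4-\theta]$ at an interior point. So \eqref{costbound} gives
\[\Ecost(U_\theta)>\max_{0\le\varphi\le\pi/4-\theta}\big(h(\sin^2(\varphi+\theta))-h(\sin^2\varphi)\big)\]
for all these angles. At $\theta=\pi/4$ there is equality, by (F4). This agrees with our argument, since $\Gamma$ vanishes at both $\psi_0$ and $\psi_{\pi/4}$ for every $\tau$.
\end{rmk}

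\section{Generating Sets}\label{gensec}

Throughout this section $\varphi=\varphi_*$, the constants $\gamma$ and $\theta_0$ are those of Theorem \ref{gap}(2), and $0<\theta\le\theta_0$.

\subsection{A Family of Invariants}

We value a portfolio by the entanglement it can produce, with a bonus $\beta$ for each test state that it processes correctly.

\begin{dfn}
A \emph{trial} is a protocol $\cP$, without messages, that is run on $\psi_\varphi^{\otimes N}$ for some $N\ge0$ and has error less than $\varepsilon_\theta$. Let $W(\cP)$ be the portfolio whose coefficient of $V$ is the expected number of calls to $V$. For $\beta\ge0$, the \emph{score} of $\cP$ is $G-I+\beta N$. For a portfolio $W$, put
\[\val_\beta(W)=\sup\{t(G-I+\beta N):t>0,\ \cP\text{ a trial},\ tW(\cP)\le W\},\]
where portfolios are compared coefficient by coefficient.
\end{dfn}

The empty trial shows that $\val_\beta(W)\in[0,\infty]$. The function $\val_\beta$ is positively homogeneous, and it is nondecreasing in $\beta$ and in each coefficient of $W$.

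\begin{prop}\label{invariant}
Let $W$ and $W'$ be portfolios.
\begin{enumerate}
\item If $z\ge0$ and Alice's register of the gate $V$ fits in $q$ qubits, then $\val_\beta(W+zV)\le\val_\beta(W)+2qz\log2$.
\item If $W\succeq W'$, then $\val_\beta(W)\ge\val_\beta(W')$.
\item If $W$ and $W'$ have the same image in $\cV$, then $\val_\beta(W)=\val_\beta(W')$.
\end{enumerate}
\end{prop}

\begin{proof}
(1): Suppose $z>0$ and $tW(\cP)\le W+zV$. At each call to $V$, toss a public coin and with probability $z/(w_V+z)$ use (F4) instead. The new trial $\cP'$ has the same gain and error, and $tW(\cP')\le W$. The quantity $tI$ grows by at most $2qz\log2$.

\noindent(2): Let $\cP$ be a trial with score $\sigma>0$ and $tW(\cP)\le W'$, and let $d$ be the depth of its tree. Fix $T\in\mathbb N$ and $\eta\in(0,1)$, and put $n'=\lfloor(1-\eta)tn\rfloor$. At each of the times $1,\dots,T$ start $n'$ independent runs of $\cP$, and let every run take one step per unit of time. All runs end by time $T+d$.

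At any time there are at most $n'$ runs of each age. So the number of calls to $V$ at that time is a sum of independent Bernoulli variables with mean at most $(1-\eta)w'_Vn$. By Chebyshev's inequality, with probability $1-o(1)$ as $n\to\infty$, this number is at most $\lfloor w'_Vn\rfloor$ for every $V$ and every time. Serve the calls at each time by one application of $W'^{[n]}$, filling unused slots with dummy registers and skipping any excess calls. Then replace each of these $T+d$ applications by the protocol from Definition \ref{conv}.

Consider the registers of all $Tn'$ runs, together with a record of their outcomes held by Bob. Their joint final state is within $o(1)$ in trace norm of the state produced by ideal independent runs. Hence the combined protocol is a trial for large $n$. In the ideal state, minus the conditional entropy of Alice's side given Bob's side is $Tn'$ times the expected final entanglement of $\cP$. Alice's registers of the runs have dimension $e^{O(n)}$, so (F2) and (F3) show that the combined gain is at least $Tn'$ times the gain of $\cP$, minus $o(n)$. The expected number of ebits is $Tn'$ times that of $\cP$, up to $o(n)$.

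The combined score is therefore at least $Tn'\sigma-o(n)$, and the calls are bounded by $(T+d)nW$. Thus
\[\val_\beta(W)\ge(1-\eta)\frac{T}{T+d}\,t\sigma.\]
Let $T\to\infty$ and $\eta\to0$.

\noindent(3): We use the cancellation argument familiar from the resource calculus of \cite{DHW}. By assumption $W-W'=W_1-W_2$ with $W_1\sim W_2$. Then $W+W_2=W'+W_1\succeq W'+W_2$. Applying this relation and (2) a total of $m$ times, and then (1), we get
\[m\val_\beta(W')\le\val_\beta(mW'+W_2)\le\val_\beta(mW+W_2)\le m\val_\beta(W)+C,\]
where $C$ depends only on $W_2$. Divide by $m$ and let $m\to\infty$. The reverse inequality is symmetric.
\end{proof}

\subsection{Switched Gates}

We will need an exact implementation of $U_\theta$ whose messages have small entropy. The following is a qubit version of the geometric phase gate of \cite{SM}.

\begin{exmpl}\label{light}
\textbf{``Light Messages.''} Choose $\mu\in(0,\pi/4)$ with $\tan2\theta=\sin^22\mu/\cos2\mu$, so that $\mu^2=O(\theta)$. Let $x$ and $y$ be the values of $Z$ on the two input qubits, and let $\sigma_1$ exchange $f_0$ and $f_1$. Controlled on $x$, Alice prepares a qubit in the state $\cos\mu\,f_0+x\sin\mu\,f_1$ and sends it. Bob applies $e^{i\mu y\sigma_1}$, obtaining a vector $v_{x,y}$, and returns the qubit. We have
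\[\langle v_{x,-1},v_{x,1}\rangle=\cos2\mu+ix\sin^22\mu=e^{2i\theta x}\cos2\nu\]
for some $\nu\in[0,\mu]$ that does not depend on $x$. Put $\xi_y=\cos\nu\,f_0+y\sin\nu\,f_1$. The pairs $(v_{x,y})_y$ and $(e^{i\theta xy}\xi_y)_y$ have the same Gram matrix. So Alice can map one pair to the other by a unitary controlled on $x$, and she then sends the qubit again. Controlled on $y$, Bob rotates $\xi_y$ to $f_0$.

This implements $U_\theta$. In each of the three messages the amplitude of $f_1$ is at most $2\mu$ in modulus. For small $\theta$, each message therefore has entropy at most $h(4\mu^2)=O(\theta\log(1/\theta))$, whatever the input.
\end{exmpl}

Fix an absolute constant $K\ge1$ such that for all small $\theta$,
\begin{equation}\label{K}
3h(4\mu^2)+2(\alpha+1)\theta\le K\theta\log(1/\theta).
\end{equation}
Given $k\in\mathbb N$, put
\[\varrho=\frac{\gamma}{2K\log(1/\theta)},\qquad g_j=\theta\Big(\frac\varrho3\Big)^{k+1-j}\quad(0\le j\le k+1),\]
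and for $0\le j\le k$ put
\[c_j=\alpha\theta+g_j,\qquad\beta_j=\varrho g_{j+1}=3g_j.\]
Let $c_*=E(\psi_{\varphi+\theta})-E(\psi_\varphi)=\alpha\theta-O(\theta^2)$. We now fix $\theta$ so small that Example \ref{light} and \eqref{K} apply, $\log(1/\theta)\ge1$, $(\alpha+1)\theta\le\log2$, and $c_*\ge\alpha\theta-g_1$. The last condition can be met because $g_1$ is of order $\theta/\log^k(1/\theta)$. It implies
\begin{equation}\label{bonus}
c_*+\beta_j\ge c_j+g_j\qquad(1\le j\le k).
\end{equation}

\begin{dfn}
For $L\in\mathbb N$ and $1\le j\le k$, let $L_j=\lfloor Lc_j/\log2\rfloor\le L$. The \emph{switched gate} $V_j$ acts on one qubit of Alice's, called the switch, and on $L+L_j$ shared pairs of qubits by
\[V_j=P_+\otimes U_\theta^{\otimes L}\otimes1+P_-\otimes1\otimes U_{\pi/4}^{\otimes L_j},\]
where $P_\pm$ are the spectral projections of $Z$ on the switch. This gate is diagonal.
\end{dfn}

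With the switch at $-1$, a call to $V_j$ makes $L_j$ ebits from a product state. With the switch at $+1$, it processes $L$ test states exactly. Using the better option for each $j$ gives
\begin{equation}\label{lower}
\val_\beta\Big(\sum_jx_jV_j\Big)\ge\sum_jx_j\max\{Lc_j-\log2,\ L(c_*+\beta)\}.
\end{equation}
By \eqref{bonus}, the bonus $\beta_l$ raises the value of $V_l$ by an amount proportional to $L$. The next lemma shows that it cannot do this for any combination of the later gates.

\begin{lem}\label{upper}
For $0\le l\le k$ and $y_j\ge0$,
\[\val_{\beta_l}\Big(\sum_{j>l}y_jV_j\Big)\le\sum_{j>l}y_j(Lc_j+7\log2).\]
\end{lem}

\begin{proof}
Consider a trial that calls only gates $V_j$ with $j>l$. Let $n_j$ be the expected number of calls to $V_j$, and let $n=\sum_jn_j$. At a call with current state $\Psi$, put $p=\|P_+\Psi\|^2$. Let $A$ be the expected sum of these numbers $p$ over all calls, and set
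\[D'=L\sum_jn_jc_j+I-G+7n\log2.\]
It suffices to show that $D'\ge\beta_lN$, since this bounds the score by $\sum_jn_j(Lc_j+7\log2)$.

\noindent\textbf{The setting $+1$ loses entanglement:} Before and after a call, Bob's marginal is the mixture, with weights $p$ and $1-p$, of his marginals for the two settings of the switch. The entropy of such a mixture exceeds the average entropy by an amount between $0$ and $\log2$. By Theorem \ref{capacity}, (F1) and (F4), the call therefore increases the entanglement by at most
\[pL\alpha\theta+(1-p)Lc_j+\log2=Lc_j-pLg_j+\log2.\]
Summing over the steps and using $g_j\ge g_{l+1}$, we get
\begin{equation}\label{few}
D'\ge Lg_{l+1}A.
\end{equation}

\noindent\textbf{Removing the gates:} Replace each call to $V_j$ by the following exact procedure. First apply $U_{\pi/4}^{\otimes L_j}$ unconditionally, using $L_j$ ebits. Alice then sends Bob a copy of the switch in the $Z$ basis, so that both parties can control their operations on it. Controlled on the value $+1$, they do two things.
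\begin{enumerate}
\item They undo $U_{\pi/4}^{\otimes L_j}$. Alice copies her $L_j$ qubits in the $Z$ basis into a blank register and sends it. Bob applies the phases and returns it, and Alice erases the copy.
\item They apply $U_\theta^{\otimes L}$ by Example \ref{light}, moving the $L$ auxiliary qubits together as one register in each of three messages.
\end{enumerate}
When the switch is $-1$, the same five messages are sent but the registers stay blank. Finally Bob returns his copy of the switch, and Alice erases it.

The two messages carrying the switch have entropy at most $\log2$ each. Each of the other five is a mixture of a blank pure state, with weight $1-p$, and a state whose entropy is at most $L_j\log2$ in (1) or $Lh(4\mu^2)$ in (2). By \eqref{K}, the seven entropies sum to at most
\[7\log2+p\big(2Lc_j+3Lh(4\mu^2)\big)\le7\log2+pLK\theta\log(1/\theta).\]
The resulting extended protocol calls no gates and has the same gain and error as the trial. Theorem \ref{gap} and \eqref{few} give
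\[\gamma\theta N\le D'+ALK\theta\log(1/\theta)\le\Big(1+\frac{K\theta\log(1/\theta)}{g_{l+1}}\Big)D'\le\frac{2K\theta\log(1/\theta)}{g_{l+1}}\,D'.\]
The last step uses $D'\ge0$ and $g_{l+1}\le\theta$. Hence $D'\ge\varrho g_{l+1}N=\beta_lN$.
\end{proof}

\begin{thm}\label{nogen}
The diagonal gates span an infinite-dimensional subspace of $\cV$. In particular, there is no finite reversible generating set.
\end{thm}

\begin{proof}
Fix $k$ and choose $\theta$ as above. We show that $V_1,\dots,V_k$ are linearly independent in $\cV$ for all large $L$. If not, there are infinitely many $L$ and unit vectors $z^L\in\mathbb R^k$ with $\sum_jz_j^LV_j=0$ in $\cV$. Pass to a subsequence along which $z^L\to z$. Let $l$ be the least index with $z_l\ne0$. After a change of sign we may assume that $z_l>0$. Write $x^\pm=\max(\pm x,0)$ and put
\[W_\pm^L=\sum_j(z_j^L)^\pm V_j.\]
By Proposition \ref{invariant}(3), $\val_\beta(W_+^L)=\val_\beta(W_-^L)$ for every $\beta\ge0$.

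First take $\beta=0$. By \eqref{lower} and the case of Lemma \ref{upper} with bonus $\beta_0$, we have $\val_0(W_\pm^L)/L\to\sum_jz_j^\pm c_j$. Hence
\begin{equation}\label{balance}
\sum_jz_j^+c_j=\sum_jz_j^-c_j.
\end{equation}

Now take $\beta=\beta_l$. By \eqref{lower} and \eqref{bonus},
\[\liminf_L\frac1L\val_{\beta_l}(W_+^L)\ge\sum_jz_j^+c_j+z_lg_l.\]
In $W_-^L$ the coefficients of $V_1,\dots,V_l$ tend to $0$, and each of these gates has at most $2L+1$ qubits on Alice's side. By Proposition \ref{invariant}(1), removing them lowers the value by only $o(L)$. Lemma \ref{upper} then gives
\[\limsup_L\frac1L\val_{\beta_l}(W_-^L)\le\sum_jz_j^-c_j.\]
Since $z_lg_l>0$, the last two inequalities contradict \eqref{balance}. As $k$ was arbitrary, the theorem follows.
\end{proof}

\begin{rmk}
A real-valued, additive and homogeneous invariant of $\sim$ induces a linear functional on $\cV$. So no finite family of such invariants decides whether two portfolios are reversibly interconvertible. Theorem \ref{nogen} also remains true if classical communication is restricted, since that only removes relations.
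\end{rmk}

\section{Open Questions}\label{oq}

Theorem \ref{irrev} separates cost from capacity only for small angles, and we have made no attempt to optimize $\gamma'$.

\begin{qstn}
What is $\Ecost(U_\theta)$? Is it larger than $\Ecap(U_\theta)$ for every $0<\theta<\pi/4$?
\end{qstn}

\noindent For the second part it would be enough to show that the maximum in Remark \ref{allangles} equals $\Ecap(U_\theta)$. For small $\theta$ the ratio of cost to capacity stays bounded \cite{CDKL}, and we do not know what happens in high dimension.

\begin{qstn}
Is there a universal constant $C$ such that $\Ecost(U)\le C\,\Ecap(U)$ for every gate $U$?
\end{qstn}

\noindent The independent gates in the proof of Theorem \ref{nogen} act on more and more qubits as $k$ grows.

\begin{qstn}
Do the two-qubit gates span an infinite-dimensional subspace of $\cV$? Are the gates $U_\theta$, $0<\theta\le\pi/4$, linearly independent?
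\end{qstn}

\begin{thebibliography}{99}

\bibitem{AF} R. Alicki and M. Fannes, \emph{Continuity of quantum conditional information}, J. Phys. A \textbf{37} (2004), L55--L57.

\bibitem{BBPS} C. H. Bennett, H. J. Bernstein, S. Popescu, and B. Schumacher, \emph{Concentrating partial entanglement by local operations}, Phys. Rev. A \textbf{53} (1996), 2046--2052.

\bibitem{BHLS} C. H. Bennett, A. W. Harrow, D. W. Leung, and J. A. Smolin, \emph{On the capacities of bipartite Hamiltonians and unitary gates}, IEEE Trans. Inform. Theory \textbf{49} (2003), 1895--1911.

\bibitem{BPRST} C. H. Bennett, S. Popescu, D. Rohrlich, J. A. Smolin, and A. V. Thapliyal, \emph{Exact and asymptotic measures of multipartite pure-state entanglement}, Phys. Rev. A \textbf{63} (2000), 012307.

\bibitem{Berry} D. W. Berry, \emph{Implementation of multipartite unitary operations with limited resources}, Phys. Rev. A \textbf{75} (2007), 032349.

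\bibitem{CV} E. A. Carlen and A. Vershynina, \emph{Recovery map stability for the data processing inequality}, J. Phys. A \textbf{53} (2020), 035204.

\bibitem{CLVV} A. M. Childs, D. W. Leung, F. Verstraete, and G. Vidal, \emph{Asymptotic entanglement capacity of the Ising and anisotropic Heisenberg interactions}, Quantum Inf. Comput. \textbf{3} (2003), 97--105.

\bibitem{CLV} A. M. Childs, D. W. Leung, and G. Vidal, \emph{Reversible simulation of bipartite product Hamiltonians}, IEEE Trans. Inform. Theory \textbf{50} (2004), 1189--1197.

\bibitem{CDKL} J. I. Cirac, W. D\"ur, B. Kraus, and M. Lewenstein, \emph{Entangling operations and their implementation using a small amount of entanglement}, Phys. Rev. Lett. \textbf{86} (2001), 544--547.

\bibitem{DHW} I. Devetak, A. W. Harrow, and A. Winter, \emph{A resource framework for quantum Shannon theory}, IEEE Trans. Inform. Theory \textbf{54} (2008), 4587--4618.

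\bibitem{DVCLP} W. D\"ur, G. Vidal, J. I. Cirac, N. Linden, and S. Popescu, \emph{Entanglement capabilities of nonlocal Hamiltonians}, Phys. Rev. Lett. \textbf{87} (2001), 137901.

\bibitem{EJPP} J. Eisert, K. Jacobs, P. Papadopoulos, and M. B. Plenio, \emph{Optimal local implementation of nonlocal quantum gates}, Phys. Rev. A \textbf{62} (2000), 052317.

\bibitem{HS} A. W. Harrow and P. W. Shor, \emph{Time reversal and exchange symmetries of unitary gate capacities}, IEEE Trans. Inform. Theory \textbf{56} (2010), 462--475.

\bibitem{LHL} M. S. Leifer, L. Henderson, and N. Linden, \emph{Optimal entanglement generation from quantum operations}, Phys. Rev. A \textbf{67} (2003), 012306.

\bibitem{LKH} T.-C. Lin, I. H. Kim, and M.-H. Hsieh, \emph{A new operator extension of strong subadditivity of quantum entropy}, Lett. Math. Phys. \textbf{113} (2023), Paper No. 68.

\bibitem{LSW} N. Linden, J. A. Smolin, and A. Winter, \emph{Entangling and disentangling power of unitary transformations are not equal}, Phys. Rev. Lett. \textbf{103} (2009), 030501.

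\bibitem{Petz} D. Petz, \emph{Monotonicity of quantum relative entropy revisited}, Rev. Math. Phys. \textbf{15} (2003), 79--91.

\bibitem{STM} A. Soeda, P. S. Turner, and M. Murao, \emph{Entanglement cost of implementing controlled-unitary operations}, Phys. Rev. Lett. \textbf{107} (2011), 180501.

\bibitem{SM} A. S{\o}rensen and K. M{\o}lmer, \emph{Entanglement and quantum computation with ions in thermal motion}, Phys. Rev. A \textbf{62} (2000), 022311.

\bibitem{SG} D. Stahlke and R. B. Griffiths, \emph{Entanglement requirements for implementing bipartite unitaries}, Phys. Rev. A \textbf{84} (2011), 032316.

\bibitem{Touchette} D. Touchette, \emph{Quantum information complexity}, Proceedings of the 47th ACM Symposium on Theory of Computing (2015), 317--326.

\bibitem{VC} G. Vidal and J. I. Cirac, \emph{Irreversibility in asymptotic manipulations of entanglement}, Phys. Rev. Lett. \textbf{86} (2001), 5803--5806.

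\bibitem{WSM1} E. Wakakuwa, A. Soeda, and M. Murao, \emph{A coding theorem for bipartite unitaries in distributed quantum computation}, IEEE Trans. Inform. Theory \textbf{63} (2017), 5372--5403.

\bibitem{WSM2} E. Wakakuwa, A. Soeda, and M. Murao, \emph{Complexity of causal order structure in distributed quantum information processing: more rounds of classical communication reduce entanglement cost}, Phys. Rev. Lett. \textbf{122} (2019), 190502.

\end{thebibliography}

\end{document}
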